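\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Coarsely dense orbits: a short proof]{A short proof of the Abels--Manoussos theorem on coarsely dense orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abels and Manoussos proved that a coarsely dense orbit of a finitely generated abelian semigroup of invertible real or complex matrices is dense. We give a short
elementary proof of their theorem in its general form, for orbits that are coarsely dense in an open cone, and we recover their description of the orbit closures. The
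proof takes logarithms in the algebra generated by the semigroup and then uses only counting and rounding.
\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ and $Z$ be subsets of a metric space $X$. We say that $Y$ is \textit{coarsely dense along} $Z$ if there is a $D>0$ such that each point of $Z$ lies within
distance $D$ of some point of $Y$. For $Z=X$ we simply call $Y$ \textit{coarsely dense}. This note gives a new proof of the following result of Abels and Manoussos
\cite{AM14}.

\begin{theorem} \label{main}
Suppose that finitely many commuting invertible operators on a finite dimensional real or complex normed space $V$ generate the semigroup $S$. If an orbit of $S$ is
coarsely dense, then it is dense in $V$.
\end{theorem}

We prove the stronger form given in \cite[Theorem 3.1]{AM14}, which is theorem \ref{general} below. There the orbit need only be coarsely dense along an open cone. The
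closure of $S$ is then an open subgroup of its Zariski closure, the closure of the orbit contains the cone, and in the complex case the orbit is dense.

The idea is as follows. The space $V$ can be identified with the algebra generated by $S$, and the orbit with $S$ itself. An error of bounded size at distance $e^t$ from
the origin is a relative error of size $e^{-t}$. So the logarithms of the elements of $S$ fill a ball of fixed radius, at distance $O(t)$ from the origin, up to an error
$O(e^{-t})$. A finitely generated additive semigroup can do this only if it is dense.

Coarsely dense orbits were first studied by Feldman \cite{Fe}, for one operator on an infinite dimensional Banach space, where they need not be dense. Manoussos
\cite{Ma} extended that study to open cones. In finite dimensions the only earlier proof of theorem \ref{main} known to us is the original one. It treats in turn
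one-dimensional, positive diagonal, diagonalizable and general semigroups. It relies on a theorem of Borel and Tits on algebraic actions, the Jordan decomposition of
abelian algebraic groups, Pontryagin's structure theorem, and a criterion for the closure of a semigroup to be a group. We need none of these, and we treat all semigroups
at once. Apart from linear algebra and calculus, the proof uses two textbook facts: a proper convex cone in $\R^n$ lies in a closed half space bounded by a hyperplane
through $0$, and a discrete subgroup of $\R^n$ is finitely generated.

Several ingredients are borrowed. Testing with linear forms, and playing a polynomial count against an exponentially small error, are ideas of \cite{AM14}. Passing to
powers and lifting to a vector group is how Abels and Manoussos handle somewhere dense semigroups in \cite[Section 2]{AM12}, and our theorem \ref{criterion} is a
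quantitative relative of their result there. The use of the commutative algebra and its exponential map comes from Shkarin's work on hypercyclic tuples \cite{Sh}; see
also Ayadi and Marzougui \cite{AyMa}. In particular, lemmas \ref{cyclic} and \ref{exp} can be found in \cite[Sections 1 and 3]{Sh}, and we reprove them in a few lines.
What we add is theorem \ref{criterion}, with its rounding argument, and the observation that it applies directly to the logarithms.

Section 2 contains the criterion for additive semigroups, and section 3 deduces the main theorem from it. These two sections are the whole proof. In section 4 the
description of the orbits given in \cite{AM14} is read off from the maximal ideals of the algebra. In section 5 we weaken the hypothesis and answer a question from
\cite{AM14}.

\section{A density criterion for additive semigroups}

\begin{theorem} \label{criterion}
Let $E$ be a finite dimensional real normed space and let $T$ be the additive semigroup generated by $a_1,\ldots,a_m\in E$. Let $u\in E$ and let $B\subset E$ be an open
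ball. Suppose that for all large real $t$ each point of $tu+B$ lies within distance $\varepsilon_t$ of a point of $T$, where $t^m\varepsilon_t\to 0$ as $t\to\infty$.
Then $T$ is dense in $E$.
\end{theorem}

\begin{proof}
Let $B$ have center $c$ and radius $\rho>0$.

\smallskip
\noindent\textit{Counting.} We claim that every vector of $E$ is a linear combination of the $a_i$ with non-negative real coefficients. If not, there is a linear form
$l$ of norm $1$ with $l(a_i)\geq 0$ for all $i$. The interval $l(tu+B)$ has length $2\rho$. Each of its points lies within $\varepsilon_t$ of a value of $l$ on $T$, and
this value is $O(t)$. Now a value $\sum n_il(a_i)$ depends only on those $n_i$ for which $l(a_i)>0$, and if it is $O(t)$ then each of these non-negative integers is
$O(t)$. Hence the interval is covered by $O(t^m)$ intervals of length $2\varepsilon_t$. This gives $\rho=O(t^m\varepsilon_t)\to 0$, a contradiction.

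\smallskip
\noindent\textit{Rounding.} Replace each coefficient $\lambda_i\geq 0$ by the positive integer $\lfloor\lambda_i\rfloor+1$. This shows that every vector of $E$ lies
within $R=\sum\|a_i\|$ of a point of $T$. Fix an integer $N>R/\rho$. Given $z\in E$ and a large $t$, choose $p\in T$ with
\[
\|z-N(tu+c)-p\|\leq R.
\]
Then $(z-p)/N$ belongs to $tu+B$, so it lies within $\varepsilon_t$ of some $q\in T$. Thus the point $p+Nq$ of $T$ lies within $N\varepsilon_t$ of $z$. Now let
$t\to\infty$.
\end{proof}

\section{Proof of the main theorem}
A \textit{cone} is a non-empty set that is invariant under multiplication by positive real numbers. Topological terms refer to the Euclidean topology, except in the
phrases ``Zariski closure'' and ``Zariski closed''. Taking $C=V$ in the next statement gives theorem \ref{main}.

\begin{theorem} \label{general}
Let $V\neq 0$ be a finite dimensional normed space over $\K=\R$ or $\C$, and let $S$ be the semigroup generated by commuting elements $g_1,\ldots,g_k$ of $GL(V)$. Assume
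that the orbit $\mathcal{O}=Sv_0$ is coarsely dense along an open cone $C$. Write $\overline{S}$ for the closure of $S$ in $GL(V)$.
\begin{enumerate}
\item $\overline{S}$ is an open subgroup of the Zariski closure of $S$, and it has at most $2^k$ connected components.
\item The orbit map $g\mapsto gv_0$ takes $\overline{S}$ onto an open cone by an analytic diffeomorphism. Hence $\dim\overline{S}=\dim_{\R}V$.
\item The closure of $\mathcal{O}$ is a cone and contains $\overline{C}$.
\item If $\K=\C$, then $\mathcal{O}$ is dense in $V$.
\end{enumerate}
\end{theorem}

In the two lemmas that follow, $A$ is a commutative $\K$-subalgebra of $\End(V)$ containing the identity $1$, and $G=A\cap GL(V)$. By the Cayley--Hamilton theorem $G$ is
the group of units of $A$. It is open in $A$. It is also dense, because $a+\lambda 1$ is invertible for all but finitely many scalars $\lambda$. Let $G^0$ be the identity
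component of $G$.

\begin{lemma} \label{cyclic}
If $Av_0=V$, then $a\mapsto av_0$ is a linear isomorphism $A\to V$. It turns multiplication in $A$ into the action of $A$ on $V$.
\end{lemma}
\begin{proof}
Only injectivity needs an argument. If $av_0=0$, then $aV=aAv_0=Aav_0=0$.
\end{proof}

\begin{lemma} \label{exp}
The map $\exp\colon A\to G$ is a homomorphism with image $G^0$ and finitely generated kernel. If $\K=\C$, then $G=G^0$. For either field, $g^2\in G^0$ for all $g\in G$.
\end{lemma}
\begin{proof}
Since $A$ is commutative, $\exp$ is a homomorphism, and it is a local diffeomorphism at $0$. So its image is a connected open subgroup, that is, $G^0$. Its kernel is
discrete and therefore finitely generated.

Let $g\in G$. If $\K=\C$, the complex line through $1$ and $g$ contains only finitely many non-invertible elements, so $g$ can be joined to $1$ in $G$. If $\K=\R$, apply
this to the complexification $A+iA$ to write $g=\exp(a+ib)$ with $a,b\in A$. Conjugation gives $g=\exp(a-ib)$, and so $g^2=\exp(2a)$.
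\end{proof}

\begin{proof}[Proof of theorem \ref{general}]
Let $A$ be the $\K$-algebra generated by $1$ and $S$, and let $D$ be the constant of coarse density. For $x\in C$ and $\tau>0$ we have
$\dist(x,Av_0)=\tau^{-1}\dist(\tau x,Av_0)\leq D/\tau$. So the subspace $Av_0$ contains the open set $C$ and equals $V$. By lemma \ref{cyclic} we may therefore take
\[
V=A,\qquad v_0=1,\qquad \mathcal{O}=S.
\]
We use the operator norm on $A$, which only changes $D$. The point of the proof is the inclusion
\begin{equation} \label{key}
G^0\subset\overline{S}.
\end{equation}
To prove it, consider the additive semigroup
\[
T=\{z\in A\,:\,\exp(2z)=s^2\text{ for some }s\in S\cup\{1\}\}.
\]
By lemma \ref{exp} there are $a_i\in A$ with $\exp(2a_i)=g_i^2$. Then $T$ consists of the sums $\sum n_ia_i+\lambda$ with integers $n_i\geq 0$ and
$\lambda\in\frac12\ker\exp$. Hence $T$ is finitely generated.

Choose $x\in C\cap G$ and $c\in A$ with $\exp(2c)=x^2$. Choose an open ball $B_0$ about $0$, of radius $\rho$, with $x\exp(B_0)\subset C$. For $y\in B_0$ and $t\in\R$ the
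point $p=x\exp(t1+y)=e^tx\exp(y)$ lies in $C$, so $\|s-p\|\leq D$ for some $s\in S$. Therefore
\begin{equation} \label{relative}
\|p^{-1}s-1\|\leq D\|p^{-1}\|\leq Me^{-t},\qquad\text{where } M=D\|x^{-1}\|e^{\rho}.
\end{equation}
As soon as $Me^{-t}\leq\frac12$, the logarithmic series gives $w\in A$ with $\exp(w)=p^{-1}s$ and $\|w\|\leq 2Me^{-t}$. Then $s^2=\exp 2(t1+c+y+w)$, which means that
\[
t1+c+y+w\in T.
\]
So theorem \ref{criterion} applies with $u=1$, $B=c+B_0$ and $\varepsilon_t=2Me^{-t}$, and $T$ is dense in $A$. Consequently $\exp(2T)$, a subset of $S\cup\{1\}$, is dense
in $\exp(A)=G^0$. Since $1$ is not isolated in $G^0$, this proves \eqref{key}.

The four assertions now follow.

(1) The set $SG^0$ is a group, because $s^{-1}=s\cdot s^{-2}$ and $s^{-2}\in G^0$. It is open in $G$, hence closed in $G$ and in $GL(V)$. It contains $S$, and it lies in
the semigroup $\overline{S}$ by \eqref{key}. Thus $\overline{S}=SG^0$. The abelian group $\overline{S}/G^0$ is generated by $k$ elements of order at most $2$, so it has at
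most $2^k$ elements. A polynomial that vanishes on $S$ vanishes on the open subset $G^0$ of $A$, hence on $A$. So the Zariski closed set $G=A\cap GL(V)$ is the Zariski
closure of $S$.

(2) The set $\overline{S}$ is open in $A$, and it is a cone because $G^0$ contains the positive scalars. The orbit map is the restriction of the linear isomorphism of
lemma \ref{cyclic}.

(3) The sets $\mathcal{O}=S$ and $\overline{S}$ have the same closure in $A$, which is a cone by (2). For $x\in C$ and $\tau>0$ choose $s\in S$ with $\|s-\tau x\|\leq D$.
Then $\tau^{-1}s\in\overline{S}$ lies within $D/\tau$ of $x$. Let $\tau\to\infty$.

(4) Here $\overline{S}=G^0=G$, and $G$ is dense in $A$.
\end{proof}

\section{Structure of the orbits}
The same identification gives a short proof of \cite[Theorem 4.1]{AM14}. By theorem \ref{general} it applies to $G^*=\overline{S}$. In this section $V$ is regarded as a
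real vector space.

\begin{theorem} \label{orbits}
Let $G^*\subset GL(V)$ be an abelian group such that some orbit $G^*v_0$ has non-empty interior. Denote by $G$ its Zariski closure and by $G^0$ the identity component of
$G$.
\begin{enumerate}
\item $G^*$ is open in $G$ and contains $G^0$.
\item There are finitely many maximal proper $G^0$-invariant subspaces $H_1,\ldots,H_d$, and all are $G$-invariant. After renumbering, $H_1,\ldots,H_r$ have codimension
$1$ and the others have codimension $2$. Moreover $r+2(d-r)\leq\dim_{\R}V$.
\item For each $v$ in $U=V\setminus\bigcup H_i$, the map $g\mapsto gv$ is an analytic diffeomorphism of $G$ onto $U$.
\item $G/G^0\cong(\Z/2\Z)^r$. For $v\in U$ the orbit $G^0v$ is the component of $U$ containing $v$. Its closure is the intersection of the closed half spaces that
contain $v$ and are bounded by $H_1,\ldots,H_r$.
\item If $G^*$ preserves a complex structure on $V$, then $r=0$ and $G^0=G^*=G$, so the dense set $U$ is the only open orbit.
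\end{enumerate}
\end{theorem}
\begin{proof}
Let $A$ be the real span of $G^*$. Then $Av_0=V$, and by lemma \ref{cyclic} we may take $V=A$ and $v_0=1$. The group $G^*$ has an interior point in $A$, so it is an open
subgroup of the group of units of $A$. As in section 3, the group of units is then the Zariski closure $G$. This proves (1).

The open set $G^0$ spans $A$. So the $G^0$-invariant subspaces are the ideals of $A$, and the $H_i$ are the maximal ideals. Each field $A/H_i$ is $\R$ or $\C$. By the
Chinese remainder theorem there are at most $\dim A$ maximal ideals, and the homomorphism
\[
\pi\colon A\to\prod_{i=1}^d A/H_i=\R^r\times\C^{d-r}
\]
is onto. This gives (2). An element is a unit exactly when it lies in no maximal ideal. So $U=G$, and (3) follows.

Since $\pi$ is a linear surjection and $G=\pi^{-1}\bigl((\R^*)^r\times(\C^*)^{d-r}\bigr)$, the components of $G$ are the $2^r$ subsets obtained by prescribing the signs of
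the first $r$ coordinates of $\pi$. Their closures are the corresponding intersections of closed half spaces. This is (4).

Finally, a complex structure $J$ commuting with $A$ is multiplication by the element $j=J(1)$, and $j^2=-1$. So no quotient of $A$ is $\R$. Hence $r=0$, and (5) follows.
\end{proof}

\section{Remarks}
\noindent\textit{1. Unbounded errors.} Put $\delta(\tau)=\sup\{\dist(x,\mathcal{O})\,:\,x\in C,\ \|x\|\leq\tau\}$. Theorem \ref{general} remains true if coarse density is
replaced by the condition that $\delta(\tau)=O(\tau/(\log\tau)^j)$ for every $j$. Indeed, the bound in \eqref{relative} becomes $O(t^{-j})$ for every $j$, which is enough
for theorem \ref{criterion}. The other two uses of $D$ need only $\delta(\tau)=o(\tau)$. This last condition alone does not suffice. The semigroup generated by $2$ and
$3$ is discrete, but the ratios of its consecutive elements tend to $1$, so it satisfies $\delta(\tau)=o(\tau)$ for $C=(0,\infty)$.

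\medskip

\noindent\textit{2. Finitely many rays.} Question 2 of \cite{AM14} asks for finitely many rays with the following property: a finitely generated commutative linear
semigroup that has an orbit coarsely dense along these rays must have a somewhere dense orbit. No such rays exist if $\dim_{\K}V\geq 2$.

To see this, let the rays be spanned by $x_1,\ldots,x_m$. Choose a basis in which no $x_j$ has a zero coordinate, and let $f(x)$ be the absolute value of the quotient of
the first two coordinates of $x$. Take $v$ with non-zero coordinates and $f(v)<f(x_j)$ for all $j$. Let $h_j$ be the diagonal matrix with $h_jv=x_j$, and let $S$ be
generated by the $h_j$ and the scalars $2$ and $1/3$. The numbers $2^a3^{-b}$ with integers $a,b\geq 0$ are dense in $(0,\infty)$, so the closure of $Sv$ contains all the
rays. On the other hand, the scalars preserve $f$, and each $h_j$ multiplies $f$ by a constant greater than $1$. So an orbit either lies in a coordinate hyperplane, or
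$f$ maps it onto a closed discrete subset of $(0,\infty)$. In both cases it is nowhere dense.

\end{document}
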